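# Lifted TASEP: two-scale decay of correlations and the weight of the slow modes

Claude

*Autonomous unpublished manuscript*

## Abstract

At the critical pullback, simulations of the lifted TASEP show that density correlations decay in $\sim L^{3/2}$ steps, although the transition matrix has a mode that survives for $\sim L^2$ steps. Essler, Gipouloux and Krauth proposed, from data for up to seven particles, that the slow modes carry negligible weight. We prove this, with a stretched-exponential bound on the weight. At every density, and throughout the critical window, correlations of every density observable of fixed degree decay on the scale $L^{3/2}$ down to a level $e^{-cL^{1/3}}$. We also prove that the integrated autocorrelation time of the structure factor is of exact order $L^{3/2}$. At half filling, we construct the slow eigenvector and bound its spectral weight. The proofs do not use the Bethe ansatz.

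## 1 Introduction

Lifted Markov chains [1,2] and event-chain algorithms [3] give up detailed balance in order to sample faster. For such chains, the inverse spectral gap need not be the time scale that a simulation measures. The lifted TASEP of Essler and Krauth [4] is a many-particle example.

The model has $N$ particles on a ring of $L$ sites, one of which carries a pointer. In one step, this particle moves one site to the right if it can, and otherwise hands the pointer to the particle that blocks it. The pointer is then pulled back by one particle with probability $\alpha$. For either outcome of the pullback the step is a bijection, so the uniform distribution $\pi$ is stationary. The chain is irreducible and aperiodic [4], and the mean pointer drift $1-\alpha L/N$ vanishes at $\alpha_{\rm crit}=N/L$.

At $L=2N$ and $\alpha=\alpha_{\rm crit}$, two time scales have been reported [4,5]. Simulations give an integrated autocorrelation time $\tau_{\rm IAC}\sim L^{3/2}$ for the structure factor. Numerical solutions of the Bethe equations give an eigenvalue ("State 3") with $-\ln|E|\approx19.9\,L^{-2}$. Essler, Gipouloux and Krauth [5] proposed that response functions behave as
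$$
\chi(t)\sim\begin{cases}e^{-ct/L^{3/2}}&\text{at intermediate times},\\ e^{-\gamma L}\,e^{-ct/L^2}&\text{at late times}.\end{cases}\tag{1}
$$
They assumed that there are at most polynomially many slow eigenvectors, all with exponentially small matrix elements, and tested one of them for $N=5,6,7$. Massoulié, Erignoux, Toninelli and Krauth [6] then explained the scale $L^{3/2}$ heuristically and mapped the model to a self-repelling walk (see also [7]). They left the role of the slow eigenvalue open. For a related walk on the circle, Eberle and Lörler [8] proved a lower bound of order $L^{3/2}$ on the relaxation time, and an upper bound of order $L^2$ for a modified dynamics. None of these works bounds the weight of the slow modes.

We work in the critical window
$$
\rho_0\le N/L\le1-\rho_0,\qquad|\alpha-N/L|\le\kappa L^{-1/2}.
$$
The constants $c,C>0$ depend only on $\rho_0$ and $\kappa$, and $L$ is large. We write $M=L-N$ and $\bar\alpha=1-\alpha$. The chain is $Z_t$, and its transition matrix acts on observables by $TA(z)=\mathbb E_zA(Z_1)$. Averages $\langle\cdot\rangle$ and norms $\|\cdot\|_p$ refer to $\pi$, and
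$$
\chi_{AB}(t)=\langle A\,T^tB\rangle-\langle A\rangle\langle B\rangle .
$$
An observable has *degree* at most $d$ if it is a polynomial of degree at most $d$ in the occupation numbers. Its coefficients may depend arbitrarily on the pointer site. The density mode $S=N^{-1/2}\sum_{k=1}^Ne^{2\pi ix_k/L}$ has degree one and the structure factor $|S|^2$ has degree two. Both have bounded $4$-norm (Section 2.3).

**Theorem 1.** For every $A$ of degree at most $d$, every observable $B$ and every $t\ge0$,
$$
|\chi_{AB}(t)|\le C^{d+1}\|A\|_4\|B\|_2\Big(e^{-ct/L^{3/2}}+e^{-cL^{1/3}}e^{-ct/L^2}\Big).\tag{2}
$$
In particular, for some $c'>0$, every eigenvector $T\Psi=E\Psi$ with $E\ne1$ and $|E|\ge1-c'L^{-3/2}$ satisfies
$$
|\langle A\Psi\rangle|\le C^{d+1}e^{-c'L^{1/3}}\|A\|_4\|\Psi\|_2 .\tag{3}
$$

**Theorem 2.** The structure factor has $cL^{3/2}\le\tau_{\rm IAC}\le CL^{3/2}$.

**Theorem 3.** For $L=2N$ and $\alpha=1/2$, the matrix $T$ has a simple eigenvalue $E_*$ of momentum $2\pi/L$ with
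$$
\ln E_*=\frac{2\pi i}{L-1}-\frac{2\pi^2}{L^2}+O(L^{-5/2}).
$$
If $\Pi$ is its spectral projector, the weight $\omega=\langle\bar S\,\Pi S\rangle$ satisfies $|\omega|\le Ce^{-cL^{1/3}}$.

Theorem 1 needs no assumption on the number of slow modes or on diagonalizability. Its prefactor $e^{-cL^{1/3}}$ is weaker than the $e^{-\gamma L}$ proposed in Eq. (1), but it is smaller than every power of $L$.

The paper is organized as follows. Section 2 describes the particle positions through random-walk paths, following the Ray–Knight method of Tóth [9] and of Tóth and Werner [10] (see [11] for general initial profiles). Section 3 shows that the chain relaxes on the scale $L^{3/2}$ if the observation time is repeatedly randomized by $O(L)$ steps. Section 4 contains the main step: the equilibrium initial state supplies $\sim L^{1/3}$ such randomizations by itself, and a low-degree observable can spoil only a few of them. Sections 5 and 6 prove Theorems 2 and 3, and Section 7 concludes.

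## 2 Lifted TASEP: heights and random-walk paths

### 2.1 Heights and marks

We label the particles by $k\in\mathbb Z$, with $x_k<x_{k+1}$ and $x_{k+N}=x_k+L$. The pointer has a label $a\in\mathbb Z$. The state is unchanged by the relabelling $(x_k,a)\to(x_{k+1},a-1)$ and by $a\to a+N$. Define *levels* and *heights* by
$$
y_k=x_k-k,\qquad h_k=y_k-kM/N .
$$
Levels are nondecreasing in $k$, and heights are $N$-periodic with mean $\bar h$. The quantity
$$
W=\sum_{k=1}^Nx_k+a=N\bar h+a+\text{const}
$$
grows by one in a step without pullback and is otherwise unchanged. Its increment $\Delta W_t$ is therefore binomial with parameters $t$ and $\bar\alpha$. For any fixed $C$, Kolmogorov's inequality gives, with probability $1-o(1)$,
$$
|\Delta W_s-\bar\alpha s|\le L\quad\text{for all }s\le CL^{3/2}.\tag{4}
$$

When particle $k$ moves to level $u$, it *fills the cell* $(k,u)$. Cells are taken modulo $(N,M)$, and each is filled at most once. We *mark* all cells independently with probability $\alpha$, and let a move be followed by a pullback exactly when its cell is marked.

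The pointer then crosses the bond $(k-1,k)$ leftwards exactly when particle $k$ fills a marked cell. It crosses rightwards only when $y_{k-1}=y_k$, after a *wait* of $j\ge1$ steps with probability $\alpha^{j-1}\bar\alpha$. The waits are independent of each other and of the marks.

Let $m_k^-(u)$ be the highest marked level $\le u$ in column $k$, and $m_k^+(u)$ the lowest marked level $\ge u$.

### 2.2 The profile before the pointer winds

Fix an initial state $(y,a)$ and a target $(b,u)$. We require either $u=y_b$, or $u>y_b$ with $(b,u)$ unmarked. Let $\sigma$ be the first time at which the pointer is at $b$ and particle $b$ is at level $u$. Set $\Gamma_b=u$ and
$$
\Gamma_{k-1}=\begin{cases}m_k^-(\Gamma_k)&\text{if }m_k^-(\Gamma_k)>y_k,\\ y_k&\text{otherwise, if }k>a,\\ y_{k-1}&\text{otherwise, if }k\le a,\end{cases}\qquad(k\le b),\tag{5}
$$
$$
\Gamma_k=\begin{cases}m_k^+(\max\{\Gamma_{k-1},y_k+1\})&\text{if }\Gamma_{k-1}>y_k\text{ or }k\le a,\\ y_k&\text{otherwise},\end{cases}\qquad(k>b).\tag{6}
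$$
Once the last line of either recursion applies, it applies at all further labels, and we call $\Gamma$ *absorbed*. Let $I=[l,r]$ be the smallest interval containing $a$, $b$ and all $k$ with $\Gamma_k\ne y_k$.

**Lemma 1.** (i) If at most $N-2$ labels have been visited by time $\sigma$, they form $I$, and $y(\sigma)=\Gamma$ on $I$. (ii) If $|I|\le N-3$, then $\sigma$ is finite and (i) applies.

*Proof.* (i) The crossings of each bond alternate in direction.

Let $k\le b$. If the bond $(k-1,k)$ was never crossed, the third line of (5) holds. Otherwise its last crossing was rightwards, at a common level $v$. Since then, particle $k-1$ has not moved and particle $k$ has filled no marked cell. The level $v$ is the mark of the preceding leftward crossing, or $y_k$ if there was none. This gives the first two lines of (5).

Let $k>b$. If the bond was never crossed, the second line of (6) holds. Otherwise $y_k(\sigma)$ is the mark of its last crossing. If that was the only crossing, then $k\le a$ and this mark is $m_k^+(y_k+1)$. If not, the mark is $m_k^+(v+1)$, where $v\ge y_k$ is the level of the preceding rightward crossing. Particle $k-1$ has moved since the last crossing, because it either passed the pointer further left or made the final step. Thus $v<y_{k-1}(\sigma)\le y_k(\sigma)$. Both cases give the first line of (6).

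Finally, every visited particle outside the range from $a$ to $b$ has moved, so the visited labels form $I$.

(ii) Confinement to $I$ allows only finitely many moves, so the pointer leaves $I$ at a finite time $t$. We apply (i) at time $t$ and show that $\sigma<t$.

Suppose it leaves to the right. Then $y_r(t)=y_{r+1}\ge\Gamma_r$. For $b<k\le r$, the level $\Gamma_k$ is marked and exceeds $y_k$. Hence $y_k(t)\ge\Gamma_k$ implies $y_{k-1}(t)\ge\Gamma_k\ge\Gamma_{k-1}$. By induction $y_b(t)\ge u$. The label $b$ has also been visited: either $b\ge a$, or a marked cell of column $b+1$ has been filled.

Suppose it leaves to the left. Column $l$ has no mark in $(y_l,\Gamma_l]$, so $y_l(t)>\Gamma_l$. For $l<k\le b$ we have $\Gamma_{k-1}=\max\{y_k,m_k^-(\Gamma_k)\}$. If $y_{k-1}(t)>\Gamma_{k-1}$, then $y_k(t)$ is a mark above $m_k^-(\Gamma_k)$, and hence above $\Gamma_k$. By induction $y_b(t)>u$. ∎

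Away from the old profile, the recursions describe the *free paths* $\gamma_{k-1}=m_k^-(\gamma_k)$ and $\gamma_k=m_k^+(\gamma_{k-1})$. Over at most $N$ columns, these are random walks with geometric steps of mean $\bar\alpha/\alpha=M/N+O(L^{-1/2})$. Their heights, divided by $\sqrt L$, converge along subsequences to Brownian motions with bounded drift.

Let $F$ be continuous on a closed interval of length less than one that contains $0$. By Donsker's theorem, the following event has probability at least $c(F)>0$. The cell of column $0$ at height $\sqrt L\,F(0)$ (rounded) is unmarked, and the heights of the two free paths from it stay within $\sqrt L$ of $\sqrt L\,F(k/N)$. We then say that the marks *follow* $F$.

### 2.3 Control of the maximal height

The next estimate remains valid when the pointer winds around the ring.

**Lemma 2.** Let $h_*\ge\max h(0)$ and $R\ge\sqrt L$. Outside an event of probability $Ce^{-cR^2/(L+R)}$, at all times,
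$$
\max h(t)>h_*+6R\quad\Longrightarrow\quad\min h(t)>h_* .
$$

*Proof.* Suppose the pointer is at $b$ at time $t$. Take the longest time span ending at $t$ in which it visits at most $N$ labels, and an interval of $N$ labels containing them. Either this span is the whole history, or all bonds inside the interval are crossed during it. Each crossed bond was last crossed towards $b$. For bonds inside the interval, this gives:

- if $k\le b$ and $m_k^-(y_k(t))>y_k(0)$, then $y_{k-1}(t)\ge m_k^-(y_k(t))$;
- if $k>b$ and $y_{k-1}(t)>y_k(0)$, then $y_k(t)$ is marked, so $y_k(t)\ge m_k^+(y_{k-1}(t))$.

Consider a free path directed away from $b$ that runs above height $h_*+R$. By these inequalities, once the profile is above the path, it stays above it within the interval.

Take leftward free paths from column $N$ to $0$ and rightward ones from $0$ to $N$, started at heights $h_*+4R$ and $h_*+2R$. By Bernstein's maximal inequality, all four deviate by less than $R$, except with the stated probability.

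Just before the maximum first exceeds $h_*+6R$, the active particle is above $h_*+5R$. By periodicity, take $1\le b\le N$. Compare the profile with the upper paths from $b$ to the columns $0$ and $N$, and beyond them with translates of the lower paths. All $N$ heights exceed $h_*$. Heights never decrease, so this remains true afterwards. ∎

Define
$$
H=\max h-\bar h\le L,\qquad V=e^{H/\sqrt L},\qquad\|B\|_V=\max_z|B(z)|/V(z).
$$
Let $\tau$ be the first time at which the pointer label differs from its initial value by $\lfloor N/4\rfloor$.

**Lemma 3.** There is a constant $C_0\ge1$ such that, for $p=1,2$ and all $t$,
$$
T^tV^p\le Ce^{-ct/L^{3/2}}V^p+C_0 .\tag{7}
$$
In equilibrium, $\langle V^2\rangle\le C_0$, $\mathbb E\,V(Z_\tau)^2\le C$ and $\mathbb P(\tau>t)\le Ce^{-ct/L^{3/2}}$.

*Proof.* Let $n_t=N\Delta\bar h_t$ be the number of moves. The level of the active particle increases by at most $n_t$. It also increases by at least $M(\Delta a/N-1)$, where $\Delta a$ is the change of the pointer label. Since $\Delta W_t=n_t+\Delta a$, we get $n_t\ge(M/L)(\Delta W_t-N)$. The binomial law of $\Delta W_t$ then gives
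$$
\mathbb E_z\,e^{-p\Delta\bar h_t/\sqrt L}\le Ce^{-ct/L^{3/2}}\qquad(1\le p\le4).\tag{8}
$$
Apply Lemma 2 with $h_*=\max\{\max h(0),\bar h(0)+t/N\}$, which is at least $\min h(t)$. This yields
$$
H_t\le\max\{H_0,t/N\}+\sqrt L\,Y-\Delta\bar h_t ,
$$
where $Y\ge0$ has bounded exponential moments of every fixed order. By Cauchy–Schwarz,
$$
T^tV^p\le Ce^{-ct/L^{3/2}}\big(V^p+e^{Ct/L^{3/2}}\big).
$$
Iterating this at a large fixed multiple of $L^{3/2}$ proves (7). Letting $t\to\infty$ bounds $\langle V^2\rangle$.

Up to time $\tau$ some particle has not moved. Lemma 2 with $h_*=\max h(0)$ therefore gives $\max h(\tau)\le\max h(0)+\sqrt L\,Y'$, with $Y'$ as above. This bounds $V(Z_\tau)$. On the event $\tau>t$ it also gives $\Delta\bar h_t\le H_0+\sqrt L\,Y'$, and (8) yields the tail bound. ∎

Since $x_k=kL/N+h_k$ and $\sum_{k=1}^N|h_k-\bar h|\le2NH$, we have $|S|\le CH/\sqrt L$. Every fixed power of $|S|$ is thus bounded by a multiple of $V$.

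## 3 Relaxation at randomized times

### 3.1 Coupling

Let $D=\lceil8L/\bar\alpha\rceil$. For a time $t_*\asymp L^{3/2}$, fixed below, set
$$
K=\frac1D\sum_{v=1}^DT^{t_*-v}.
$$
This kernel runs the chain for $t_*-U$ steps, with $U$ uniform on $\{1,\dots,D\}$. Time averaging is a known tool for non-reversible chains [12,13]. Here it is essential that $D$ is much smaller than $t_*$. We couple two copies up to a time shift and then remove the shift, a strategy used for the ordinary TASEP by Schmid and Sly [14].

**Lemma 4.** If $t_*/L^{3/2}$ is a sufficiently large constant, then $KV\le V/2+C_0$. Moreover, $\|K(z,\cdot)-K(z',\cdot)\|_{\rm TV}\le1-c$ whenever $V(z),V(z')\le5C_0$.

*Proof.* The first claim follows from (7).

Label the two copies so that their mean heights differ by at most $L/N$ and both pointers are within $N/4+1$ of label $0$. Their values of $W$ then differ by at most $2L$. Measure heights from the first mean, in units of $\sqrt L$, and labels in units of $N$. For a constant $\Lambda\ge2$, both profiles are below $\Lambda$ and have average absolute height at most $3\Lambda$.

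*First stage.* Run both copies with the same marks. Let $F_1=3\Lambda$ on $[-0.3,0.3]$, let $F_1=-100\Lambda$ for $0.35\le|s|\le0.4$, and interpolate linearly. Suppose the marks follow $F_1$. Each of the two outer intervals contains a particle above $-70\Lambda$, so both paths are absorbed within $[-0.4,0.4]$.

By Lemma 1, each copy reaches the target with its pointer at $0$. At these times, the two profiles agree on $[-0.3,0.3]$ and exceed $2\Lambda$ there. Both are below $4\Lambda$ everywhere.

*Second stage.* Each copy continues from its own stopping time with a second, independent, shared set of marks. Let $F_2=6\Lambda$ on $[0,0.75]$, decreasing linearly to $0$ at $-0.1$ and at $0.8$. If the marks follow $F_2$, the paths pass above both profiles on $[0,0.75]$. They are absorbed in $[-0.1,0]$ and $[0.75,0.8]$, where the profiles agree. By Lemma 1 the copies reach the same labelled state, at times $\sigma$ and $\sigma'$.

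Both stages succeed with probability at least $c$, and then $W$ has grown by $O(L^{3/2})$. By (4), up to an event of probability $o(1)$, we have $\sigma,\sigma'\le t_*/2$ and $|\sigma-\sigma'|\le4L/\bar\alpha\le D/2$.

Let the copies make identical steps afterwards. Draw $U$ independently and set $U'=U-(\sigma'-\sigma)$ modulo $D$. Then $U'$ is also uniform and independent of the trajectories. With conditional probability at least $1/2$ no reduction modulo $D$ is needed, and $Z_{t_*-U}=Z'_{t_*-U'}$. ∎

We use Harris' theorem in the following form [15,16]. Suppose $V\ge1$ and $KV\le V/2+C_0$, and that $K(z,\cdot)$ and $K(z',\cdot)$ are at distance at most $1-c$ whenever $V(z)+V(z')\le5C_0$. Then there are $C$ and $\lambda<1$, depending only on $C_0$ and $c$, such that
$$
\|K^nB-\langle B\rangle\|_V\le C\lambda^n\|B\|_V .\tag{9}
$$

For $\langle A\rangle=0$, let $\varphi=\sum_{t\ge0}T^tA$. The function $\varphi-K\varphi$ is an average of sums of at most $t_*$ terms $T^sA$. Summing (9) and using (7), we obtain
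$$
\|\varphi\|_V\le CL^{3/2}\|A\|_V .\tag{10}
$$

### 3.2 Uniform components and the late-time rate

For a summable $p\ge0$ on $\mathbb Z$, put $\operatorname{var}p=\sum_u|p(u+1)-p(u)|$. This equals $2\max p$ when $p$ is unimodal. The function $p'(u)=\min_{0\le v<n}p(u+v)$ satisfies
$$
p\ge\mathrm{Unif}\{0,\dots,n-1\}*p',\qquad\sum p'\ge\sum p-n\operatorname{var}p .\tag{11}
$$
A slowly varying law thus contains an independent uniform summand.

**Lemma 5.** For all $z,z'$, we have $\|T^t(z,\cdot)-T^t(z',\cdot)\|_{\rm TV}\le Ce^{-ct/L^2}$.

*Proof.* Since $V\le e^{\sqrt L}$, Eq. (7) gives $T^sV\le2C_0$ for all $s\ge t_0$, with $t_0=O(L^2)$. By Markov's inequality and Lemma 4, any two laws $(T^sK)(z,\cdot)$ and $(T^{s'}K)(z',\cdot)$ with $s,s'\ge t_0$ have overlap at least $c$.

The pointer is blocked with equilibrium probability $(N-1)/(L-1)$. Apply (10) to the centred indicator of this event. From any state, the expected number of waits completed by time $t\ge2t_0$ is then at least $c_1t$. Hence wait number $j=\lceil c_1t/2\rceil$ ends by time $t$ with probability at least $c_1/2$.

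Given the marks, this end time is a constant plus a sum of $j$ geometric variables. Its law is unimodal with atoms $O(j^{-1/2})$. Take $t$ to be a large multiple of $L^2$. By (11), with probability at least $1-c_1/4$ the end time is $s+U$, with $U$ independent of $s$ and of the state reached.

Therefore $T^{3t}(z,\cdot)$ dominates $c_1/4$ times a mixture of laws $(T^{3t-s-t_*}K)(z'',\cdot)$ with $s\le t$. Any two rows of $T^{3t}$ thus overlap by a constant, and iteration proves the lemma. ∎

## 4 Dynamical response: proof of Theorem 1

We start the chain in equilibrium and condition on its state at time $\tau$. We then resample pieces of the initial profile that lie well below the new one. This changes $\tau$ but not $Z_\tau$. Resampling random-walk pieces is in the spirit of the Gibbs property of line ensembles [17].

### 4.1 Blocks that leave no trace

Let $\Gamma^\pm$ be the profiles (5)–(6) for the targets $b=a\pm\lfloor N/4\rfloor$, $u=y_b$. By Lemma 1, a given target is reached first exactly when its interval $I$ excludes the other target. Its profile then determines $Z_\tau$. Between $a$ and $b$, the recursions read
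$$
\Gamma^+_{k-1}=\max\{y_k,m_k^-(\Gamma^+_k)\},\qquad\Gamma^-_k=m_k^+(\max\{\Gamma^-_{k-1},y_k+1\}).\tag{12}
$$

Let $\ell=\lceil C_1L^{2/3}\rceil$. Cut both arcs into intervals of $\ell$ gaps. Keep every second interval as a *block*, so that each block is preceded by a spacer in the direction of the recursion. For a block $[i,i+\ell]$, define the *ceiling*
$$
w_k=y_i+\lfloor(k-i)M/N+C_2\sqrt\ell\rfloor,\qquad i<k<i+\ell .
$$
The large constants $C_1$ and $C_2$ are fixed in Section 4.2. With $\Gamma$ the profile for that arc, the block is *good* if:

- (G1) $|y_{i+\ell}-y_i-\ell M/N|\le\sqrt\ell$;
- (G2) $y_k\le w_k$ for all interior $k$;
- (G3) $\Gamma_{k-1}>w_k$ for all interior $k$.

**Lemma 6.** With probability at least $1-Ce^{-cL^{1/3}}$, each arc has at least $c_2L^{1/3}$ good blocks.

*Proof.* Under $\pi$, the gaps $y_{k+1}-y_k$ are independent geometric variables of mean $M/N$, conditioned on having sum $M$. This condition has probability at least $c/\sqrt L$, so we may drop it at the cost of a factor $C\sqrt L$.

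By (12), we have $\Gamma^\pm_k\ge y_k$ and
$$
\Gamma^+_{k-1}\ge\Gamma^+_k-G_k,\qquad\Gamma^-_k\ge\Gamma^-_{k-1}+G_k .
$$
Here $G_k$ is the distance to the mark found in column $k$. Along each arc, the $G_k$ are independent geometric variables of mean $\bar\alpha/\alpha$, and they are independent of the gaps.

Over a spacer and its block, impose two conditions. The initial heights stay within $\sqrt\ell/2$ of their value at the start of the spacer. The walk with steps $G_k$, started from that value, is at least $(C_2+2)\sqrt\ell$ higher throughout the block. These conditions imply (G1)–(G3).

By Donsker's theorem they have probability at least $c$, and they are independent for different blocks. There are $\asymp L^{1/3}$ blocks, so Chernoff's bound completes the proof. ∎

We next express $\tau$ as a sum over cells. Before $\tau$, the crossings of each bond alternate. We can therefore attach to each marked cell the wait for the next rightward crossing of its bond. A rightward crossing that is the first crossing of its bond gets a separate variable.

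Put $\zeta=1$ for an unmarked cell and $\zeta=1+\text{wait}$ for a marked one. The $\zeta(k,u)$ are independent, with
$$
\mathbb P(\zeta=j)=\alpha^{j-1}\bar\alpha,\qquad j\ge1 .
$$
Every filled cell below the top filled cell of its column contributes exactly $\zeta$ to $\tau$.

Fix $n\le c_2L^{1/3}$. On the event $\mathcal E$ that the exit arc has at least $n$ good blocks, select the first $n$. In these blocks, *hide* the interior initial levels $y_k$ and the variables $\zeta(k,u)$ with $u\le w_k$. Let $\mathcal G$ contain the selection and all other variables.

By (G3) and (12), the profile $\Gamma$ is the same for all values of the hidden variables that respect (G2). So are the exit side, the set of good blocks on that side, and $Z_\tau$. Consequently, given $\mathcal G$:

- the selected interiors are independent and uniform subject to (G2);
- the hidden $\zeta$ are independent, with their original law;
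- $Z_\tau$ is fixed, and for a fixed $\tau_0\ge0$,

$$
\tau=\tau_0+\sum_{\text{selected blocks}}\ \sum_{k\text{ interior}}\ \sum_{y_k<u\le w_k}\zeta(k,u).\tag{13}
$$

### 4.2 Two blocks randomize the time

**Lemma 7.** Given $\mathcal G$, consider the contribution of two selected blocks to (13). Its law is a mixture that gives weight $\bar\alpha/4$ to the sum of a uniform $U\in\{1,\dots,D\}$ and an independent nonnegative variable.

*Proof.* First ignore (G2). The interior of a block is then a uniform partition in a box with sides $\ell-1$ and $y_{i+\ell}-y_i\asymp\ell$. The sum $\sum_k(w_k-y_k)$ is a constant minus the size of this partition.

We use two classical facts about this size. Its law is unimodal [18]. It obeys a local central limit theorem with variance $\asymp\ell^3$, so its largest atom is $O(\ell^{-3/2})$ [19].

Let $p_1,p_2$ be the laws of the sums in the two blocks. Let $e_1\le p_1$ and $e_2\le p_2$ be the parts that come from interiors violating (G2). By the invariance principle for random-walk bridges, we can choose $C_2$ so that each $e_j$ has mass at most $1/10$. Under (G2), the law of the total number of cells dominates
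$$
(p_1-e_1)*(p_2-e_2)\ \ge\ p:=p_1*p_2-e_1*p_2-p_1*e_2 .
$$
The mass of $p$ is at least $4/5$. Each of its three terms has a factor $p_1$ or $p_2$, so $\operatorname{var}p\le C\ell^{-3/2}$.

Choose $C_1$ so that $(D+1)\operatorname{var}p\le1/4$, and apply (11) to the positive part of $p$. With probability $1/2$, the number of cells is $j+j'$, where $j$ is uniform on $\{0,\dots,D\}$ and $j'\ge0$ is independent of it.

The partial sums of the $\zeta$ are the success times of Bernoulli trials with parameter $\bar\alpha$. Hence a sum of $j$ of them takes each value in $\{1,\dots,D\}$ with probability exactly $\bar\alpha/(D+1)$. The resulting uniform component has weight $\bar\alpha D/(2D+2)\ge\bar\alpha/4$. ∎

### 4.3 Observables of low degree

Suppose first that $\langle B\rangle=0$ and $\|B\|_\infty\le1$, and take
$$
n=\min\{\lfloor t/t_*\rfloor,\lfloor c_2L^{1/3}\rfloor\}.
$$
Set $\Phi=(T^{t-\tau}B)(Z_\tau)$ if $\tau\le t$, and $\Phi=0$ otherwise. The strong Markov property and Lemmas 3 and 6 give
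$$
\chi_{AB}(t)=\mathbb E[A(Z_0)\Phi;\mathcal E]+O(\|A\|_2e^{-cn}).
$$

Given $\mathcal G$, let $P_i$ average over the interior of the $i$-th selected block. We use the orthogonal decomposition
$$
A=\sum_{\mathcal S\subset\{1,\dots,n\}}A_{\mathcal S},\qquad A_{\mathcal S}=\prod_{i\in\mathcal S}(1-P_i)\prod_{i\notin\mathcal S}P_i\,A .
$$
The pointer and the end particles of the blocks are fixed by $\mathcal G$. Each occupation number therefore depends on at most one interior. It follows that $A_{\mathcal S}=0$ for $|\mathcal S|>d$. Also $\|A_{\mathcal S}1_{\mathcal E}\|_2\le\|A\|_2$.

Fix $\mathcal S$ and reveal the hidden variables of its blocks, which fixes $A_{\mathcal S}$. Group the other blocks into pairs. By Lemma 7,
$$
\tau=\tau'+U_1+\dots+U_J .
$$
Here $J\le n/2$ is binomial with parameters $\lfloor(n-|\mathcal S|)/2\rfloor$ and $\bar\alpha/4$. Given $(\tau',J)$, the $U_i$ are independent and uniform.

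If $\tau'\le t/2$, then $t-\tau'-Jt_*\ge0$. Averaging $\Phi$ over the $U_i$ gives exactly
$$
\big(K^JT^{t-\tau'-Jt_*}B\big)(Z_\tau),
$$
which is at most $C\lambda^JV(Z_\tau)$ in modulus by (9). If $\tau'>t/2$, then $\tau>t/2$, and we use $|\Phi|\le1$. Since $\mathbb E\lambda^J\le C^{d+1}e^{-cn}$, Cauchy–Schwarz and Lemma 3 give
$$
|\mathbb E[A_{\mathcal S}\Phi;\mathcal E]|\le C^{d+1}\|A\|_2e^{-c_3n}.
$$
For any $0<\varepsilon\le1$, there are at most $\varepsilon^{-d}(1+\varepsilon)^n$ sets with $|\mathcal S|\le d$. We take $\varepsilon=\min\{1,c_3/2\}$ and sum over $\mathcal S$.

Let $g_t=(T^*)^t(A-\langle A\rangle)$, so that $\chi_{AB}(t)=\langle g_tB\rangle$. By duality, we have proved
$$
\|g_t\|_1\le C^{d+1}\|A\|_2\big(e^{-ct/L^{3/2}}+e^{-cL^{1/3}}\big).
$$
Lemma 5 gives $\|g_{t+s}\|_1\le Ce^{-cs/L^2}\|g_t\|_1$. We split the time in half, and then use
$$
\|g_t\|_2\le\|g_t\|_1^{1/3}\|g_t\|_4^{2/3},\qquad\|g_t\|_4\le2\|A\|_4 .
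$$
This proves (2). For an eigenvector with $E\ne1$, we have $\chi_{A\Psi}(t)=E^t\langle A\Psi\rangle$. Taking $t=\lceil L^{11/6}\rceil$ proves (3). ∎

## 5 Autocorrelation time of the structure factor: proof of Theorem 2

Let $A=|S|^2-\langle|S|^2\rangle$. Since $\langle|S|^2\rangle=M/(L-1)\le1$, we have $-1\le A\le CV$. With $\varphi$ as in (10),
$$
\tau_{\rm IAC}=\frac{v_A}{2\langle A^2\rangle},\qquad v_A=\sum_{t\in\mathbb Z}\chi_{AA}(|t|)=2\langle A\varphi\rangle-\langle A^2\rangle .
$$
Equation (10) and Lemma 3 give $v_A\le CL^{3/2}$ and $\langle A^2\rangle\le C$. It remains to bound both quantities from below.

In equilibrium,
$$
\mathcal M_t=\varphi(Z_t)-\varphi(Z_0)+\sum_{s<t}A(Z_s)
$$
is a martingale with $\mathbb E\mathcal M_t^2=tv_A$. We construct an event of probability at least $c$ on which it is large.

The bound on $\langle V\rangle$ and the reflection symmetry of $\pi$ give $\max|h-\bar h|\le C\sqrt L$ with probability at least $1/2$. Start from such a state, label the pointer $0$, and measure heights from $\bar h$.

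Let $\Theta$ be a large constant. In what follows, $c$ and $C$ do not depend on $\Theta$. With probability $c(\Theta)>0$, the marks follow $F(s)=\Theta(1-4|s|)$ on $[-0.4,0.4]$. By Lemma 1 and (4), up to an event of probability $o(1)$, the chain then reaches at a time $\sigma\le C\Theta L^{3/2}$ a profile within $C\sqrt L$ of $\sqrt L\max\{F,0\}$.

Expand $S$ to first order in $h_k/L$, and use $\int\max\{F,0\}\,e^{2\pi is}ds=2\Theta/\pi^2$. This gives $|S(Z_\sigma)|\ge c\Theta-C$. One step changes $S$ by at most $2\pi/(L\sqrt N)$. Therefore $A\ge c\Theta^2$ during the next $c\Theta L^{3/2}$ steps.

Take $t=\lceil C_3\Theta L^{3/2}\rceil$, with $C_3$ large and independent of $\Theta$. Since $V(Z_\sigma)\le Ce^\Theta$, Eq. (7) gives $V(Z_t)\le4C_0$ with conditional probability at least $1/2$. On the combined event, (10) and $A\ge-1$ imply
$$
\mathcal M_t\ge(c\Theta^3-C\Theta-C)L^{3/2}\ge L^{3/2}
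$$
for a suitable fixed $\Theta$. Hence $v_A\ge cL^{3/2}$.

On the same event, $A\ge1$ for a positive fraction of the times up to $t$. By stationarity, $\langle A^2\rangle\ge c$. ∎

## 6 The slow eigenvector for $L=2N$: proof of Theorem 3

### 6.1 An approximate eigenvector

Let $\xi=x_a$ be the unwrapped pointer position, and set
$$
f=q^We^{-i\theta\xi},\qquad q=e^{4\pi i/(L-1)},\qquad\theta=\frac{2\pi}{L(L-1)} .
$$
Relabelling changes $(W,\xi)$ by $(L-1,0)$, and $a\to a+N$ changes it by $(N,L)$. Both leave $f$ unchanged, so $f$ is a function of the state. Translation by one site multiplies it by $e^{2\pi i/L}$. Its phase is essentially that of the variational state introduced in [5].

Put
$$
E_0=\tfrac12(1+q)=e^{2\pi i/(L-1)}\cos\tfrac{2\pi}{L-1},\qquad\tilde Tg=\frac{T(fg)}{E_0f}.
$$
Then
$$
\tilde T^sg(z)=\mathbb E_z\big[\mu_se^{-i\theta\Delta\xi_s}g(Z_s)\big],\qquad\mu_s=q^{\Delta W_s}E_0^{-s}.
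$$
For $s\le t_*$, we have $\mathbb E\mu_s=1$ and $\mathbb E|\mu_s-1|^2=|E_0|^{-2s}-1=O(L^{-1/2})$.

The pointer advances by at most one site per step, its label drops by at most one per step, and particles only move forward. Hence $|\Delta\xi_s|\le C(s+L)$, and $\theta\Delta\xi_s=O(L^{-1/2})$. Cauchy–Schwarz and (7) with $p=2$ now give, for $s\le t_*$,
$$
\|\tilde T^s-T^s\|_V=O(L^{-1/4}),\qquad\tilde T^s1=1+O(L^{-1/2}).\tag{14}
$$

### 6.2 Eigenvalue and weight

Define $\tilde K$ from $\tilde T$ in the same way as $K$ from $T$. By (9), the resolvent of $K$ is bounded in $\|\cdot\|_V$ on $|w|\ge(1+\lambda)/2$, outside any fixed neighbourhood of its simple eigenvalue $1$. By (14), $\tilde K$ therefore has exactly one eigenvalue in this region, counted with multiplicity. Its projector satisfies $\|\tilde\Pi\|_V\le C$.

Let $\psi=\tilde\Pi1$. Integrate the identity
$$
(w-\tilde K)^{-1}1=(w-1)^{-1}\big[1+(w-\tilde K)^{-1}(\tilde K1-1)\big]
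$$
around $w=1$. With (14), this gives $\|\psi-1\|_V=O(L^{-1/2})$.

Since $\tilde K$ is a polynomial in $\tilde T$, the function $\psi$ is an eigenvector of $\tilde T$ for a simple eigenvalue $\tilde E$, with projector $\tilde\Pi$. It is translation invariant. Thus $E_*=E_0\tilde E$ is a simple eigenvalue of $T$, with eigenvector $f\psi$ of momentum $2\pi/L$ and projector $\Pi=f\tilde\Pi f^{-1}$.

In equilibrium, the first pullback decision is independent of $Z_1$, because both outcomes define bijections. Hence $\mathbb E[\mu_1\psi(Z_1)]=\langle\psi\rangle$, and
$$
(\tilde E-1)\langle\psi\rangle=\mathbb E\big[\mu_1(e^{-i\theta\Delta\xi_1}-1)\psi(Z_1)\big]=-i\theta\,\mathbb E\Delta\xi_1+O(\theta L^{-1/2}).
$$
We used that $\Delta\xi_1$ has bounded moments and that $\mu_1=1+O(1/L)$. The drift $\mathbb E\Delta\xi_1$ vanishes, so $\tilde E=1+O(L^{-5/2})$. This gives the stated expansion of $\ln E_*$.

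Finally, $\|S\|_V\le C$ implies $\Pi S=\beta f\psi$ with $|\beta|\le C$. Therefore $\omega=\beta\langle\bar Sf\psi\rangle$. Since $\|f\psi\|_2\le C$, Eq. (3) gives $|\omega|\le Ce^{-cL^{1/3}}$. ∎

The constant $2\pi^2\approx19.74$ is close to the fitted value $19.9$ for State 3 in [5], and the momenta and phases agree. This agreement is our reason for identifying the two states. Theorem 3 does not depend on the identification.

## 7 Conclusions

The two time scales of the critical lifted TASEP are compatible. The slow eigenvalue exists and oscillates with a period of order $L$. The part of the initial profile that the pointer overwrites in its first sweep shifts the clock by random amounts of the same order, about $L^{1/3}$ times independently. An observable of fixed degree is sensitive to only finitely many of these shifts. It therefore relaxes on the scale $L^{3/2}$, up to an error smaller than any power of $L$.

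The exponent $1/3$ counts the blocks of length $L^{2/3}$, the length at which area fluctuations reach order $L$. We have no matching lower bound, and we do not decide whether the weight is as small as the $e^{-\gamma L}$ of Eq. (1). Pullbacks outside the critical window and the generalized lifted TASEP of [5] are not treated here.
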